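\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Lv}{\mathfrak{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Qt}{\widetilde{Q}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\inte}{int}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} \emph{#2.}}

\begin{document}

\title[A short construction of bumpings]{A short construction of bumpings for almost $h$-extendible domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Bharali provides explicit local bumpings at the almost $h$-extendible
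boundary points of pseudoconvex domains in $\C^3$. We give a short, self-contained
proof. Near a curve along which the leading polynomial $P$ is harmonic, we bump $P$
by taking a convex combination of $P$ and a plurisubharmonic minorant that depends on
one monomial. No estimate of the degenerating Levi form is needed. We also show that
the bumping can be smooth across these curves, or be given by its explicit formula on
full wedges around them, but in general not both.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

To \emph{bump} a pseudoconvex domain $\Omega$ at $\zeta\in\partial\Omega$ is to find a
pseudoconvex domain that has $\zeta$ on its boundary and, near $\zeta$, contains the
rest of $\overline\Omega$. For use in function theory, the two boundaries should touch
to low, known orders, and the new domain should have an explicit defining function.

Forn{\ae}ss and Sibony \cite{FS} constructed such bumpings at points of finite type in
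$\C^2$. In higher dimensions, Diederich and Forn{\ae}ss \cite{DF79} bumped all bounded
pseudoconvex domains with real-analytic boundary, but with possibly high orders of
contact. The sharper results are phrased in terms of Catlin's normal form, which we
recall in $\C^3$.

\begin{defn}\label{D:normal}
Let $\Omega\subset\C^3$ be pseudoconvex with $C^\infty$ boundary, and let
$\zeta\in\partial\Omega$ have finite Catlin multitype $(1,m_1,m_2)$, $m_1\le m_2$; see
\cite{C1}. Give $z_k$ and $\bar z_k$ the weight $1/m_k$. A \emph{Catlin normal form} is a
local description
\begin{equation}\label{E:normal}
 \Omega=\{\re w+P(z)+Q(z)+r(\im w,z)<0\}
\end{equation}
in holomorphic coordinates $(w,z_1,z_2)$ centred at $\zeta$. Here $P$ is a
plurisubharmonic polynomial without pluriharmonic terms whose monomials have weight $1$,
$Q$ is a smooth function whose Taylor monomials have weight greater than $1$, and $r$ is
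a smooth remainder with $r=o(|\im w|)$ at the origin.
\end{defn}

The point $\zeta$ is called \emph{$h$-extendible} if the model $\{\re w+P<0\}$ has finite
type. One can then bump by subtracting from $P$ a positive function of weight $1$. This is
due to Noell \cite{N} for equal weights, and to Diederich--Herbort \cite{DH} and Yu
\cite{Y1} in general. The maximum principle forbids such a bumping when $P$ vanishes on a
complex curve through $0$. Bharali and Stens{\o}nes \cite{BS} bumped certain polynomials
of this kind. Bharali \cite{B} then passed from polynomials to domains, which requires
sharp control of the bumping near the exceptional curves.

The purpose of this paper is to give a simpler proof of the main theorem of \cite{B}. The
original proof, the only one we know of, rests on a long analysis of the Levi form near
the exceptional curves. It also uses structure theorems from \cite{BS}, a localised
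version of a theorem of \cite{N}, and a branched covering that equalises the weights. We
replace the Levi-form analysis by the identity
\begin{equation}\label{E:convex}
 P-\delta(P-F)=(1-\delta)P+\delta F .
\end{equation}
It shows that a plurisubharmonic minorant $F$ of $P$ already yields a bumping, and one
finds a minorant by comparing values rather than second derivatives. We need no covering,
and we quote no bumping theorem.

\section{Statement of results}\label{S:results}

As in \cite{B}, $m_1$ and $m_2$ are integers. For $t>0$ put
$t\cdot z=(t^{1/m_1}z_1,t^{1/m_2}z_2)$. A \emph{wedge} is a subset of $\C^2$ invariant
under these dilations. A function $f$ has \emph{weight} $\kappa$ if
$f(t\cdot z)=t^\kappa f(z)$; thus weight $1$ means $(m_1,m_2)$-homogeneous. Consider the
curves
\[
 \Gamma_c=\bigl\{z_1^{m_1/\gcd(m_1,m_2)}=c\,z_2^{m_2/\gcd(m_1,m_2)}\bigr\}\quad(c\in\C),
 \qquad \Gamma_\infty=\{z_2=0\}.
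\]
Let $\E(P)$ be the set of those $\Gamma_c$ along which $P$ is harmonic, and let $X$ be
their union. Let $K$ be the set of points of $\C^2\setminus X$ at which $P$ is not
strictly plurisubharmonic. Let $\Delta$ be the D'Angelo type of $\partial\Omega$ at $\zeta$
\cite{D}. This is the supremum, over nonconstant holomorphic curves $\gamma$ with
$\gamma(0)=\zeta$, of the vanishing order of a defining function along $\gamma$ divided by
that of $\gamma-\zeta$.

\begin{defn}[{\cite[Definition 2.2]{B}}]\label{D:almost}
The domain $\Omega$ is \emph{almost $h$-extendible} at $\zeta$ if $\Delta<\infty$ and
\begin{itemize}
\item[(A1)] $K$ lies in a closed wedge that meets $X$ at most in $0$;
\item[(A2)] $K$ contains no (local) complex subvariety of positive dimension.
\end{itemize}
\end{defn}

The theorem involves one more hypothesis from \cite{B}:
\begin{itemize}
\item[$(**)$] For each $\Gamma\in\E(P)$ and each $x\in\Gamma\setminus\{0\}$ in the domain of
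$Q$, on the complex line normal to $\Gamma$ at $x$ the function $Q-Q(x)$ vanishes at $x$ to
at least the same order as $P-P(x)$. Moreover,
$|r(\im w,z)|\lesssim|\im w|^{\Delta+1/\operatorname{lcm}(m_1,m_2)}$ near the origin.
\end{itemize}

We write $B_R$ for the ball of radius $R$ about $0$, in $\C^2$ or in $\C^3$.

\begin{thm}\label{T:main}
Let $\Omega\subset\C^3$ be a pseudoconvex domain with $C^\infty$ boundary that is almost
$h$-extendible at $\zeta$. Let \eqref{E:normal} be a Catlin normal form, and suppose
$\E(P)\neq\varnothing$.

\smallskip\noindent
\textup{(1)} The set $\E(P)$ is finite, say $\E(P)=\{X_1,\dots,X_N\}$.

\smallskip\noindent
\textup{(2)} Assume $(**)$. Then there exist
\begin{itemize}
\item holomorphic coordinates $(W,z)$ centred at $\zeta$, with $z$ unchanged, and $R>0$;
\item a plurisubharmonic $G\in C^2(\C^2)$, and a non-negative $H_0\in C^2(\C^2)$ of
weight $1$;
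\item indices $k(j)\in\{1,2\}$, and subharmonic functions $v_j\in C^2(\C)$, homogeneous of
degree $2d_j$, that are $C^\infty$ and strictly subharmonic off $0$;
\item closed wedges $\W_j^1\supset X_j$ and $\W_j^2$ with
$\W_j^1\setminus\{0\}\subsetneq\inte\W_j^2$,
\end{itemize}
with the following properties.
\begin{itemize}
\item[(a)] $(\overline\Omega\setminus\{0\})\cap B_R\subsetneq\{\re W+G(z)<0\}\cap B_R$.
\item[(b)] $H_0^{-1}\{0\}=X$.
\item[(c)] $G=P-H_0+v_j(z_{k(j)})$ on $\W_j^1\cap B_R$.
\item[(d)] $G=P-H_0$ on $B_R\setminus\bigcup_j\W_j^2$.
\item[(e)] Along $X_j$, the function $G$ vanishes at $0$ to order $2d_j$, which is the least
degree of a non-harmonic Taylor monomial of $Q|_{X_j}$. Along any other $\Gamma_c$, it
vanishes to the same order as $P$. Along a complex line through $0$ not in $\E(P)$, its
order is $m_2$ if the line is $\{z_1=0\}$, and $m_1$ otherwise.
\end{itemize}
In addition, whichever one of the following we choose can be arranged:
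\begin{itemize}
\item[(I)] $G$ and $H_0$ are $C^\infty$ on $\C^2\setminus\{0\}$;
\item[(II)] $X_j\setminus\{0\}\subset\inte\W_j^1$ for every $j$, and $G$ and $H_0$ are
$C^\infty$ on $\C^2\setminus X$.
\end{itemize}
\end{thm}

\begin{remark}\label{R:versions}
With (I), this contains \cite[Theorem 2.5]{B} as stated. (We refer to the arXiv version of
\cite{B} throughout.) That statement does not locate the wedges $\W_j^1$, but its proof
takes them to be neighbourhoods of $X_j\setminus\{0\}$, and so aims at (I) and (II)
together. \emph{This combination is false in general}, as we show in
Section~\ref{S:example}. We prove (II) first, and obtain (I) by a modification inside an
arbitrarily thin wedge about $X$.
\end{remark}

\begin{remark}\label{R:weights}
When $\E(P)\ne\varnothing$, condition (A2) turns out to force $m_2\in\{m_1,2m_1\}$. The
brevity of the proof does not come from this. Apart from Lemma~\ref{L:curves}(c), we work
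with arbitrary weights, and use (A2) only in the weaker form
\begin{itemize}
\item[(A2$'$)] $K$ contains no complex curve along which $P$ is harmonic.
\end{itemize}
Under (A2$'$) an $X_j$ may be a cusp. The theorem then holds with $z_{k(j)}$ replaced by
the root of $z_{k(j)}$ that parametrises $X_j$, which is called $s$ below.
\end{remark}

The proof has four steps.
\begin{itemize}
\item \emph{Step 1.} Near each $X_j$, the leading part of $P$ is a subharmonic polynomial
$U(\xi)$ in one monomial $\xi$. This also gives Part (1) (Section~\ref{S:tech}).
\item \emph{Step 2.} Bumping $U$ in one variable gives a minorant of $P$ near $X_j$. We
apply \eqref{E:convex} there, and treat $K$ by induction on dimension
(Section~\ref{S:bump}).
\item \emph{Step 3.} Near $X_j$, the only part of $Q$ that matters is its first
non-harmonic term along $X_j$ (Section~\ref{S:key}).
\item \emph{Step 4.} We bump that term in one variable and add it on
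(Section~\ref{S:main}).
\end{itemize}

The form of $G$ and the use of $U(\xi)$ are Bharali's \cite{B}. Lemma~\ref{L:one} is due to
Forn{\ae}ss and Sibony \cite[Lemma 2.4]{FS}. The monomial structure and the finiteness of
$\E(P)$ are due to Bharali and Stens{\o}nes \cite{BS}; Simon \cite{S} obtains the former,
in all dimensions, by an averaging argument close to ours. Lemma~\ref{L:K} is a form of
Noell's result \cite[Proposition 4.1]{N}, and our proof adapts the stratification method
of \cite{DF78,C2}. Plurisubharmonic minorants, and splittings of $P$ into plurisubharmonic
summands, are used for bumping in \cite{GSS}. Rescaling along an edge of a Newton diagram,
as in Section~\ref{S:key}, is familiar from \cite{FSt}. The final quadratic change of
coordinate comes from \cite{FS,Y2}.

\section{Technical preliminaries}\label{S:tech}

Put $\C^2_*=\C^2\setminus\{0\}$. Each dilation orbit in $\C^2_*$ crosses the unit sphere
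$S^3$ once, transversally. So smooth functions on $S^3$, and cut-off functions in
particular, extend to smooth functions on $\C^2_*$ of any prescribed weight. Let $\varrho$
be the extension of the constant $1$ with weight $1$; then
$\varrho\asymp|z_1|^{m_1}+|z_2|^{m_2}$. We write $\Lv f(z;V)$ for the Levi form and
$Vf=\sum V_k\,\partial f/\partial z_k$. Three elementary facts will recur.
\begin{itemize}
\item[(F1)] If $f$ has weight $\kappa$, then $\Lv f(t\cdot z;t\cdot V)=t^\kappa\Lv f(z;V)$.
So the sign of $\Lv f$ need only be checked over $S^3$.
\item[(F2)] If $m_1>2$ and $f\in C^2(\C^2_*)$ has weight at least $1$, then $f$ extends by
$0$ to a function in $C^2(\C^2)$. Indeed, its derivatives of order at most $2$ have
positive weight.
\item[(F3)] If $A$ and $B$ are continuous on a compact set, $B\ge0$, and $A<0$ wherever
$B=0$, then $A<\lambda B$ for all large $\lambda$.
\end{itemize}

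Call a real polynomial on $\C$ \emph{admissible} if it is non-zero, homogeneous and
subharmonic, and has no harmonic terms. Its Laplacian is then non-zero and non-negative,
so its degree is even and at least $2$.

\begin{lem}\label{L:one}
Let $u$ be admissible of degree $n$. There is a subharmonic function $v$ on $\C$,
homogeneous of degree $n$, smooth and strictly subharmonic off $0$, with
$u(s)-v(s)\asymp|s|^n$. It is of class $C^2$, with locally Lipschitz second derivatives.
\end{lem}

\begin{proof}
The trigonometric polynomial $u_{s\bar s}(e^{i\theta})\ge0$ has finitely many zeros in a
period. Choose a smooth $2\pi$-periodic $\psi>0$ with $\psi''+n^2\psi<0$ at these zeros,
taking $\psi=1$ if there are none. By (F3), $v=u-\lambda^{-1}|s|^n\psi(\arg s)$ is strictly
subharmonic off $0$ for large $\lambda$. If $n=2$, there are no zeros and $v$ is a
polynomial. If $n\ge4$, the third derivatives of $v$ are bounded near $0$.
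\end{proof}

We need one consequence of the definition of the multitype: $P$ contains a monomial of
total degree $m_1$. Otherwise $P+Q$ would vanish to order at least $m_1+1$, and
$(1,m_1+1,m_1+1)$ would be a distinguished weight in the sense of \cite{C1} that
lexicographically exceeds the multitype. In particular,
\begin{equation}\label{E:axis}
 P\not\equiv0,\qquad\text{and}\qquad P(z_1,0)\not\equiv0\ \text{ if } m_1<m_2 .
\end{equation}
Note also that a polynomial without pluriharmonic terms acquires none when we substitute
for its variables holomorphic polynomials vanishing at $0$. Hence $\Gamma_c\in\E(P)$ if
and only if $P$ vanishes on $\Gamma_c$.

\subsection*{Coordinates near an exceptional curve}
Fix $\Gamma\in\E(P)$. If $\Gamma=\Gamma_\infty$, then $m_1=m_2$ by \eqref{E:axis}, and we
interchange $z_1$ and $z_2$ whenever we deal with this curve. Thus $\Gamma$ is parametrised
injectively by
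\[
 \gamma(s)=(as^p,s^q),\qquad p/q=m_2/m_1\ge1 .
\]
Here $p,q$ are coprime positive integers if $a\neq0$. If $a=0$, we take $q=1$ and
$\gamma(s)=(0,s)$. Put $\nu=pm_1=qm_2$ and
\[
 z=\gamma(s)+(y,0),\qquad D=|y|/|s|^p .
\]
For small $\eps\le1$, the map $(y,s)\mapsto z$ is injective on $\{|y|<\eps|s|^p\}$. This is
clear if $q=1$. If $q>1$, two points with the same image have $s'=\omega s$, where
$\omega^q=1$ and $|a||1-\omega^p|<2\eps$, so $\omega=1$. Hence $(y,s)$ are holomorphic
coordinates on the image $\W(\eps)$. The sets $\W(\eps)$ are open wedges that shrink to
$\Gamma\setminus\{0\}$ as $\eps\to0$. On them $y$ has weight $p/\nu$, $s$ has weight
$1/\nu$, and $\varrho\asymp|s|^\nu$.

\begin{lem}\label{L:mono}
There are integers $\mu\ge2$ and $b=\nu-p\mu\ge0$, and an admissible polynomial $U$ of
degree $n=\gcd(\mu,b)$, such that, with $\xi=y^{\mu/n}s^{b/n}$,
\begin{equation}\label{E:mono}
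 P=U(\xi)+O(D|\xi|^n)\ \text{ on }\W(\eps),\qquad |\xi|^n=|y|^\mu|s|^b=D^\mu|s|^\nu .
\end{equation}
\end{lem}

\begin{proof}
In the variables $(y,s)$, $P$ is a non-zero plurisubharmonic polynomial without
pluriharmonic terms that vanishes for $y=0$. Let $P_\mu$ be its part of lowest degree
$\mu\ge1$ in $(y,\bar y)$. It has degree $b$ in $(s,\bar s)$, and
$P-P_\mu=O(D^{\mu+1}|s|^\nu)$.

As the limit of $\lambda^{-\mu}P(\lambda y,s)$ for $\lambda\to0^+$, the polynomial $P_\mu$ is
plurisubharmonic. Since $|P_\mu|\lesssim|y|^\mu|s|^b$, the subharmonic function
$x\mapsto P_\mu(e^{bx}y,e^{-\mu x}s)$ is bounded on $\C$, hence constant. So every monomial
$y^is^j\bar y^k\bar s^l$ of $P_\mu$ has $bi=\mu j$ and $bk=\mu l$; that is, it is a monomial
in $\xi$ and $\bar\xi$. Thus $P_\mu=U(\xi)$ with $U$ admissible of degree $n$, and
$\mu\ge n\ge2$.
\end{proof}

\begin{lem}\label{L:curves}
Under the hypotheses of Theorem~\ref{T:main}:
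\textup{(a)} $\E(P)$ is finite; \textup{(b)} $m_1>\mu\ge2$; \textup{(c)} $q=1$.
\end{lem}

\begin{proof}
(a) The set of $c\in\C\cup\{\infty\}$ with $P|_{\Gamma_c}=0$ is closed, so it suffices to
show that its points are isolated. If $\Gamma'\ne\Gamma$ is a curve of the family close to
$\Gamma$, then $D$ is small on $\Gamma'\setminus\{0\}$. There $\xi$ is a non-constant
monomial in a parameter of $\Gamma'$, so it takes every argument. Choosing an argument at
which $|U(\xi)|/|\xi|^n$ is largest, we see from \eqref{E:mono} that
$P|_{\Gamma'}\not\equiv0$.

(b) By (a) and (A1), $P$ is strictly plurisubharmonic on $\W(\eps)\setminus\Gamma$ for small
$\eps$. Hence $P\ne U(\xi)$, so $P$ has a monomial of degree greater than $\mu$ in
$(y,\bar y)$. That degree is at most $\nu/p=m_1$.

(c) This is clear if $m_1=m_2$. Otherwise $\Gamma_\infty$ meets $X$ only in $0$, by
\eqref{E:axis}. By (A2), $P$ is then strictly plurisubharmonic at some point $(z_1,0)$, so
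it contains a monomial $z_1^i\bar z_1^k|z_2|^2$. Thus $2m_1/m_2=m_1-i-k$ is an integer,
which gives $m_2=2m_1$.
\end{proof}

Part (1) of Theorem~\ref{T:main} is now proved. Objects attached to $X_j$ will carry the
index $j$ when necessary. By (b) we may use (F2), and by (c) we have $s_j=z_{k(j)}$ for
some $k(j)\in\{1,2\}$.

\section{The leading polynomial: bumping around $K$ and $\E(P)$}\label{S:bump}

By (A1), $K$ is closed in $\C^2_*$. It is a semialgebraic wedge, and $\dim K\le3$ because
$P$ is strictly plurisubharmonic somewhere. Call $V\ne0$ a \emph{null vector} at $z$ if
$\Lv P(z;V)=0$.

We use two standard facts about semialgebraic sets \cite[Chapter 2]{BCR}. A set of
dimension $k$ is a real-analytic $k$-manifold outside a relatively closed semialgebraic
subset of smaller dimension. A semialgebraic subset of such a manifold with empty interior
has dimension less than $k$.

\begin{lem}\label{L:K}
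There is a smooth function $h>0$ of weight $1$ on $\C^2_*$ such that $\Lv h<0$ on all null
vectors at points of $K$.
\end{lem}

\begin{proof}
We prove this with $K$ replaced by any relatively closed semialgebraic wedge $S\subset K$,
by induction on $\dim S$. For $S=\varnothing$, take $h=\varrho$.

Applying the first fact to $S\cap S^3$, we remove from $S$ a closed semialgebraic wedge of
smaller dimension and obtain a manifold $\Sigma$. Let $S^\circ$ be the set of points of
$\Sigma$ at which
\begin{itemize}
\item[(i)] no null vector is complex tangent to $\Sigma$, or
\item[(ii)] $\Sigma$ is a real hypersurface with non-zero Levi form.
\end{itemize}
This is a semialgebraic wedge, open in $\Sigma$. It is also dense in $\Sigma$. Indeed, an
open piece of $\Sigma$ on which (i) and (ii) both fail is a complex curve or a Levi-flat
hypersurface, and its complex tangent vectors are null. It therefore contains a complex
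curve along which $P$ is harmonic, contrary to (A2$'$). So $S\setminus S^\circ$ has smaller
dimension than $S$. Let $h'$ be the function that the induction hypothesis provides for
it. The set $Z$ of points of $S\cap S^3$ at which $\Lv h'\ge0$ on some null vector is a
compact subset of $S^\circ$.

Each point of $S^\circ$ lies in an open wedge $O$ carrying a smooth function $g$ of weight
$0$ such that, on $S\cap O$, we have $g=0$ and $\Lv g>0$ on null vectors. In case (i), take
the sum of the squares of local defining functions of $\Sigma$ of weight $0$. In case (ii),
take $\pm\rho+C\rho^2$, where $\rho$ is such a defining function and $C$ is large. Cover $Z$
by finitely many such $O_i$, with functions $g_i$. Choose smooth $\chi_i\ge0$ of weight
$1/2$, supported in $O_i$, with no common zero on $Z$.

The function $\Theta(x)=e^{\sin x}-1$ is bounded, $\Theta(0)=0$, and
$\Theta'(0)=\Theta''(0)=1$. Put
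\[
 h=h'-c\sum_i\chi_i^2\,\Theta(\lambda g_i),
\]
where $c>0$ is so small that $h>0$ for every $\lambda$. At points of $S$,
\[
 \Lv\bigl(\chi_i^2\Theta(\lambda g_i)\bigr)
 =\lambda\chi_i^2\Lv g_i+|\lambda\chi_iVg_i+2V\chi_i|^2-4|V\chi_i|^2 .
\]
Hence $\Lv h\le A-\lambda B$ there, where
\[
 A=\Lv h'+4c\sum_i|V\chi_i|^2,\qquad B=c\sum_i\chi_i^2\Lv g_i .
\]
On the compact set of unit null vectors over $S\cap S^3$ we have $B\ge0$. Where $B=0$, all
the $\chi_i$ vanish, and so do their differentials because $\chi_i\ge0$. Such a point is not
in $Z$, so $A=\Lv h'<0$. By (F3) and (F1), $h$ is as required for large $\lambda$.
\end{proof}

Let $F_j$ be the function that Lemma~\ref{L:one} assigns to $U_j$. By \eqref{E:mono}, we can
fix $\eps$ so small that the wedges $\W_j(2\eps)$ are disjoint from one another and from
$K$, and
\begin{equation}\label{E:minorant}
 P-F_j(\xi_j)\asymp|\xi_j|^{n_j}\quad\text{on }\W_j(2\eps).
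\end{equation}
From now on, $\chi_j:\C^2_*\to[0,1]$ denotes a smooth function of weight $0$ that equals
$1$ on $\W_j(\eps)$ and is supported in $\W_j(2\eps)$. Define
\[
 H=\sum_j\chi_j\,\bigl(P-F_j(\xi_j)\bigr)+\Bigl(1-\sum_j\chi_j\Bigr)h .
\]
This function has weight $1$, is smooth off $X$, and lies in $C^2(\C^2)$ by (F2). By
\eqref{E:minorant}, it is non-negative and its zero set is $X$.

\begin{prop}\label{P:bump}
For small $\delta\in(0,1)$, the function $P-\delta H$ is plurisubharmonic on $\C^2$, and
strictly so off $X$.
\end{prop}

\begin{proof}
On $\W_j(\eps)$ it equals $(1-\delta)P+\delta F_j(\xi_j)$. Both summands are
plurisubharmonic, and the first is strictly so off $X_j$. Over the compact set
$S^3\setminus\bigcup_j\W_j(\eps)$, null vectors occur only at points of $K$, and $H=h$ near
these points. By (F3), $\delta\Lv H<\Lv P$ on unit vectors over this set when $\delta$ is
small. Now use (F1), and continuity at the origin.
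\end{proof}

We fix such a $\delta$ and put $H_0=\delta H$.

\begin{remark}
It matters that $H$ contains all of $P$. In the proof of \cite[Proposition 4.2]{B}, $H$ is a
function of $\xi$ alone, and this choice can fail. For
$P=|z_1z_2^3+z_1^2z_2^2|^2+|z_1|^8$, it is a positive multiple of $|z_1z_2^3|^2$. But at the
point $(z_1,1)$, the Levi form of $P-\delta|z_1z_2^3|^2$ on the vector
$(3z_1+2z_1^2,-1-2z_1)$ equals $-16\delta|z_1|^4+O(|z_1|^8)$.
\end{remark}

\section{The key proposition}\label{S:key}

From now on we assume $(**)$. Since $\Delta\ge2$, the $2$-jet of $r$ vanishes where
$\im w=0$. Pseudoconvexity at the boundary points with $\im w=0$ therefore says that
$P+Q$ is plurisubharmonic near $0$.

Fix an integer $L\ge\Delta$. Write the Taylor polynomial of $Q$ of degree $L$ as $T+\re f$,
where $f$ is a holomorphic polynomial with $f(0)=0$ and $T$ has no pluriharmonic terms. Put
$\Qt=Q-\re f$. Both $f$ and $\Qt$ are $o(\varrho)$ at the origin.

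\begin{prop}\label{P:key}
Let $\Gamma\in\E(P)$, with the notation of Section~\ref{S:tech}. There is an admissible
polynomial $u$ of degree $M$, where $\nu<M\le q\Delta$, such that
\[
 \Qt=u(s)+o(\Lambda)\quad\text{as $z\to0$ in $\W(\eps)$},\qquad
 \text{where }\ \Lambda=|\xi|^n+|s|^M .
\]
\end{prop}

\begin{proof}
The first two steps suffice if $f=0$. The last two deal with the pluriharmonic terms of
$Q$.

\step{1}{The restriction to $\Gamma$}
Let $g=f\circ\gamma$. The curve $s\mapsto(-g(s),\gamma(s))$ vanishes to order $q$. Along it,
the defining function in \eqref{E:normal} equals $\Qt\circ\gamma+o(|s|^{q\Delta})$, by
$(**)$. Hence $\Qt\circ\gamma$ vanishes to an order $M\le q\Delta$, and $M>\nu$ because
$\Qt=o(\varrho)$. Let $u$ be its homogeneous part of degree $M$. On $\W(\eps)$ we have
\begin{equation}\label{E:T}
 \Qt=T+O(|s|^{q(L+1)})=T+o(|s|^M),
\end{equation}
so $u$ has no harmonic terms. It is subharmonic, being the limit of
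$\lambda^{-M}(P+\Qt)(\gamma(\lambda s))$ as $\lambda\to0^+$. Thus $u$ is admissible.

The sum $\Lambda=D^\mu|s|^\nu+|s|^M$ dominates every weighted geometric mean of its two
terms. Therefore
\begin{equation}\label{E:mean}
 D|s|^\ell=o(\Lambda)\qquad\text{whenever}\quad \ell>\kappa:=M-(M-\nu)/\mu .
\end{equation}
In particular, this holds for $\ell=M$.

\step{2}{Moving along the normals}
Given a small $z\in\W(\eps)$, we look for $\sigma$ such that $z-\gamma(\sigma)$ is orthogonal
to $\gamma'(\sigma)$. If $\Gamma$ is a line, that is, if $a=0$ or $p=q=1$, then
\begin{equation}\label{E:footline}
 \sigma=s+\bar ay/(1+|a|^2).
\end{equation}
Otherwise $a\ne0$ and $p>q$. With $\sigma=s(1+\tau)$, $\eta=y/s^p$ and
$\vartheta=|s|^{2(p-q)}$, the condition reads
\[
 q\bigl((1+\tau)^q-1\bigr)
 =p\bar a\,\vartheta\,(1+\bar\tau)^{p-q}\bigl(\eta+a-a(1+\tau)^p\bigr).
\]
The implicit function theorem gives a smooth solution $\tau(\eta,\vartheta)$ for
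$|\eta|\le1$ and small $\vartheta$. It vanishes when $\eta=0$ or $\vartheta=0$, and
$\partial_\vartheta\tau(\eta,0)=p\bar a\eta/q^2$. Hence
\begin{equation}\label{E:footcurve}
 \tau=(p\bar a/q^2)\,\eta\,|s|^{2(p-q)}\,(1+o(1)).
\end{equation}
In both cases $|\sigma|\asymp|s|$, $\sigma-s=O(D|s|)$ and $z-\gamma(\sigma)=O(|y|)$.

By \eqref{E:mono} and $(**)$, the function $Q-Q(\gamma(\sigma))$ vanishes to order at least
$\mu$ along the normal at $\gamma(\sigma)$. The derivatives of $Q$ of order $\mu$ are
$o(\varrho^{1-\mu/m_1})$, hence $o(|s|^b)$ on the segment from $\gamma(\sigma)$ to $z$.
Taylor's formula gives $Q(z)=Q(\gamma(\sigma))+o(|y|^\mu|s|^b)$. Also
$u(\sigma)-u(s)=O(D|s|^M)=o(\Lambda)$ by \eqref{E:mean}. Together with Step 1, this yields
\begin{equation}\label{E:foot}
 Q=\re g(\sigma)+u(s)+o(\Lambda).
\end{equation}

\step{3}{Replacing $g(\sigma)$ by a holomorphic polynomial $g_*(y,s)$}
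If $\Gamma$ is a line, then $g(\sigma)$ is already such a polynomial, by \eqref{E:footline}.
Otherwise we claim that $g(\sigma)=g(s)+o(\Lambda)$, so that we may take $g_*=g(s)$. We may
assume that $g\not\equiv0$. Let $k>\nu$ be its order at $0$, and put $\ell=k+2(p-q)$. By
\eqref{E:footcurve},
\[
 g(\sigma)-g(s)=c\,\eta s^k|s|^{2(p-q)}+o(D|s|^\ell),\qquad c\ne0 .
\]
Since $|\eta|=D$, the claim follows from \eqref{E:mean} once we know that $\ell>\kappa$.

Suppose that $\ell\le\kappa$. Then $\omega=(\ell-\nu)/(\mu-1)$ is positive and satisfies
$\omega\mu+\nu=\omega+\ell\le M$. In the plurisubharmonic function $P+Q-\re g(s)$, replace
$(\eta,s)$ by $(\lambda^\omega\eta,\lambda s)$, divide by $\lambda^{\omega+\ell}$, and let
$\lambda\to0^+$. By \eqref{E:mono} and \eqref{E:foot}, we obtain, locally uniformly on
$\C\times(\C\setminus\{0\})$, the plurisubharmonic limit
\[
 U(\xi)+\re\bigl(c\,\eta s^k|s|^{2(p-q)}\bigr)+c'u(s),\qquad c'\in\{0,1\}.
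\]
Restrict it to the curve $x\mapsto(\eta,s)=(\eta_0e^{-\nu x},e^{\mu x})$, on which $\xi$ is
constant. Applying $\partial_x\partial_{\bar x}$ at $x=0$, we get
\[
 \bigl(\mu(k+p-q)-\nu\bigr)\,\mu(p-q)\,\re(c\eta_0)+c'\mu^2u_{s\bar s}(1)\ge0
\]
for every $\eta_0\in\C$. This is impossible, as the coefficient of $\re(c\eta_0)$ is not
zero.

\step{4}{Separating the pluriharmonic terms}
By \eqref{E:T}, \eqref{E:foot} and Step 3, the polynomial
\[
 \Pi(y,s)=(T-u)+\re(f-g_*)
\]
is $o(\Lambda)$ in $\W(\eps)$. So is each of its monomials. Indeed, their values at $(y,s)$
are the coefficients of the polynomial $(\alpha,\beta)\mapsto\Pi(\alpha y,\beta s)$. By the
equivalence of norms in finite dimensions, these are bounded by a constant times
\[
 \sup\{|\Pi(\alpha y,\beta s)|:\ |\alpha|\le1\le|\beta|\le2\}.
\]
The points $(\alpha y,\beta s)$ occurring here lie in $\W(\eps)$, and
$\Lambda(\alpha y,\beta s)\le2^M\Lambda(y,s)$.

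Now $T-u$ has no pluriharmonic terms, so it shares no monomial with $\re(f-g_*)$. Hence
$T-u=o(\Lambda)$, and \eqref{E:T} completes the proof.
\end{proof}

\section{The proof of Theorem~\ref{T:main}}\label{S:main}

Only Part (2) remains. Let $u_j$, $M_j$ and $\Lambda_j$ be given by Proposition~\ref{P:key}
for $X_j$. Put $2d_j=M_j$, and let $v_j$ be the function that Lemma~\ref{L:one} assigns to
$u_j$. Steps 1--3 prove the theorem with (II), and Step 4 gives (I).

\step{1}{Constructing $G$}
Let $\W_j^1$ and $\W_j^2$ be the closures of $\W_j(\eps)$ and $\W_j(2\eps)$, and put
\[
 G=P-H_0+\sum_j\chi_j\,v_j(s_j).
\]
The term $\chi_jv_j(s_j)$ has weight $M_j/\nu_j>1$, so $G\in C^2(\C^2)$ by (F2). Properties
(b), (c), (d) and (II) hold by construction.

On $\W_j(\eps)$, $G$ is a sum of two plurisubharmonic functions. On a closed wedge that
meets $X$ only in $0$, the function $P-H_0$ is strictly plurisubharmonic off $0$ and has
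weight $1$, while the other terms have larger weight. By (F1), on each such wedge
\begin{equation}\label{E:levi}
 \Lv G(z;V)\gtrsim\varrho(z)\|V\|^2\qquad\text{for small }z .
\end{equation}
So $G$ is plurisubharmonic on some ball $B_{2R}$. To make it plurisubharmonic on $\C^2$, add
$\Psi(\|z\|^2)$, where $\Psi$ is smooth and convex, vanishes on $[0,R^2]$, and has a
sufficiently large and rapidly growing derivative on $[4R^2,\infty)$. This changes nothing
on $B_R$.

\step{2}{The inclusion \textup{(a)}}
Put $\phi=P+\Qt$. Define $\Lambda=\Lambda_j$ on $\W_j(\eps)$ and $\Lambda=\varrho$ elsewhere.
On $\W_j(\eps)$, Proposition~\ref{P:key} gives
\[
 \phi-G=H_0+(u_j-v_j)(s_j)+o(\Lambda_j),
\]
where $H_0\asymp|\xi_j|^{n_j}$ and $u_j-v_j\asymp|s_j|^{M_j}$. Elsewhere,
$\phi-G=H_0+o(\varrho)$ and $H_0\asymp\varrho$. Thus, near $0$,
\begin{equation}\label{E:gap}
 \phi-G\asymp\Lambda,\qquad |\phi|\lesssim\Lambda,\qquad \varrho^\Delta\lesssim\Lambda .
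\end{equation}
The last estimate holds because $M_j\le q_j\Delta\le\nu_j\Delta$.

Write $\widehat w=w+f(z)=\alpha+i\beta$, and take $W=\widehat w+\widehat w^2$. Then $(W,z)$
are holomorphic coordinates near $0$. By $(**)$, \eqref{E:gap} and $f=o(\varrho)$, we have
$r=o(\beta^2+\Lambda)$. On $\overline\Omega$ we have $\alpha\le-\phi-r$, and
$\alpha+\alpha^2$ is increasing near $0$. Hence, for some $c>0$,
\begin{align*}
 \re W+G=\alpha+\alpha^2-\beta^2+G
 &\le-(\phi-G)-\beta^2-r+(\phi+r)^2\\
 &\le-c\Lambda-\beta^2+o(\Lambda+\beta^2)
\end{align*}
on $\overline\Omega$ near $0$. This is negative unless $z=0$ and $\beta=0$. In that case, a
point of $\overline\Omega\setminus\{0\}$ has $\alpha<0$, and $\re W+G=\alpha+\alpha^2<0$.
This proves the inclusion in (a) for small $R$. It is proper because its right-hand side is
open and contains points of $\partial\Omega$.

\step{3}{The orders of vanishing \textup{(e)}}
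On $X_j$ we have $G=v_j$ near $0$, and the description of $2d_j$ follows from Step~1 of the
proof of Proposition~\ref{P:key}. As $t\to0$ we have $t^{-1}G(t\cdot z)\to(P-H_0)(z)$. On a
curve $\Gamma_c\notin\E(P)$ this limit is strictly subharmonic off $0$, so it does not
vanish identically. Thus $G$ and $P$ have the same order there. This covers all lines
through $0$ if $m_1=m_2$, and the line $\{z_1=0\}$ in any case. If $m_1<m_2$ and $z_1\ne0$,
then $t^{-m_1}G(tz_1,tz_2)\to(P-H_0)(z_1,0)$. This limit does not vanish identically, since
$\Gamma_\infty\notin\E(P)$.

\step{4}{Smoothing across $X$}
The only terms that may fail to be smooth on $\C^2_*$ are the $F_j(\xi_j)$. We mollify them
at a scale too small to affect the estimates. Fix $j$ and drop it from the notation. Let
$\psi$ be a smooth, radial, compactly supported probability density on $\C$, let $J$ be a
large integer, and put
\[
 \widetilde F(\xi,s)=\int_\C F(\xi+xs^J)\,\psi(x)\,dA(x),\qquad
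 E=\widetilde F(\xi,s)-F(\xi)-\widetilde F(0,s).
\]
The function $\widetilde F$ is plurisubharmonic, it is smooth where $s\ne0$, and
$\widetilde F(0,s)=C|s|^{nJ}$ for a constant $C$. The function $E$ vanishes on $X_j$. As
$F$ has locally Lipschitz second derivatives, $E$ and its $(y,s)$-derivatives of order at
most $2$ are $O(|s|^{J-2})$ in $\W_j(\eps)$.

Take any $\eps'\in(0,\eps)$, and a smooth $\chi':\C^2_*\to[0,1]$ of weight $0$ that equals
$1$ on $\W_j(\eps'/2)$ and is supported in $\W_j(\eps')$. Differentiating $\chi'$ and passing
to the coordinates $z$ cost a power of $|s|$ that does not depend on $J$. So for large $J$,
the function $\chi'E$ and its $z$-derivatives of order at most $2$ are $o(|s|^M)$. In
particular, they are $o(\Lambda)$ and $o(\varrho)$.

Add $\delta\chi'E$ to $G$, for each $j$. The new $G$ is of class $C^2$, and it still
satisfies \eqref{E:gap}, hence (a). Step 3 is also unaffected. Near $0$ and outside the
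wedges $\W_j(\eps'/2)$, it is plurisubharmonic by \eqref{E:levi}. On $\W_j(\eps'/2)$, apart
from the term $\Psi(\|z\|^2)$, it equals
\[
 (1-\delta)P+\delta\widetilde F(\xi,s)+\bigl(v(s)-\delta C|s|^{nJ}\bigr).
\]
This is smooth, and it is plurisubharmonic for small $s$ once $nJ>M$. Choosing $R$ and
$\Psi$ anew, we obtain a plurisubharmonic $G\in C^2(\C^2)\cap C^\infty(\C^2_*)$.

Finally, replace $H_0$ on each $\W_j(\eps')$ by $(1-\chi')H_0+\chi'|\xi|^n$. As $n$ is even,
the new $H_0$ is smooth on $\C^2_*$. It is still non-negative, of weight $1$ and of class
$C^2$, with zero set $X$. Near $0$, neither $G$ nor $H_0$ has changed on $X$ or outside the
wedges $\W_j(\eps')$. So (d) persists, and (c) holds on the closed wedge
\[
 \W_j^1=X_j\cup\bigl(\,\overline{\W_j(\eps)}\setminus\W_j(\eps')\bigr).
\]
This proves the theorem with (I). \qed

\begin{remark}
If each $U_j$ is strictly subharmonic off $0$, as in \cite[Example 1.3]{B}, then the $F_j$
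are polynomials. Step 4 is then unnecessary, and (I) and (II) hold together.
\end{remark}

\section{An example}\label{S:example}

This section is not needed for the proof. It justifies the claim in
Remark~\ref{R:versions}. Let
\[
 U(\xi)=|\xi|^6+\tfrac95|\xi|^2\re\xi^4,\qquad\text{so that}\qquad
 U_{\xi\bar\xi}=9(|\xi|^4+\re\xi^4)\ge0 .
\]
With $\xi=z_1z_2$, put
\[
 \varphi(z)=U(\xi+\xi^2)+|z_1|^{10}\|z\|^2+|z_2|^{36},\qquad
 \Omega=\{\re w+\varphi(z)<0\}.
\]
Since $\varphi-|z_1|^{12}-|z_2|^{36}$ is plurisubharmonic, $\Omega$ is pseudoconvex, and
comparing Laplacians along curves shows that its type at $0$ is at most $36$. The
lowest-order part of $\varphi$ is $P=U(\xi)+|z_1|^{10}\|z\|^2$, which is strictly
plurisubharmonic where $z_1\ne0$. So the multitype is $(1,12,12)$, $X=\{z_1=0\}$ and
$K=\varnothing$. On the normals to $X$, $P$ vanishes to order $6$ and $Q-Q(x)$ to order at
least $7$. Also $r=0$. Thus all the hypotheses of Theorem~\ref{T:main} hold.

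\begin{prop}
For this domain, the conclusion of Theorem~\ref{T:main}\textup{(2)} cannot hold with both
\textup{(I)} and \textup{(II)}.
\end{prop}

\begin{proof}
Suppose it does. Then $G=P-H_0+v(z_k)$ near $0$ in a cone $\{|z_1|\le\eps|z_2|\}$, and $H_0$
is smooth off $0$. Regard $W$ as a function of $(w,z)$. At the boundary points
$w=-\varphi(z)$, property (a) gives
\begin{equation}\label{E:ex}
 \re W(0,z)-\varphi(z)\re W_w(0,z)+G(z)\le O(\varphi(z)^2).
\end{equation}
The circular means of $v$ are positive. Averaging \eqref{E:ex} over circles
$\{e^{i\theta}z\}$ in the cone therefore shows that $v$ has degree at least $12$.

We claim that $H_0=O(|z_1|^8|z_2|^4)$ in the cone. Fix a small $z_2\ne0$. The function
\[
 z_1\mapsto G(z_1,z_2)-G(0,z_2)=U(\xi)-H_0(z_1,z_2)+O(|z_1|^{10})
\]
is subharmonic near $0$, and hence so is its lowest homogeneous part. Suppose that
$H_0(\,\cdot\,,z_2)$ has a non-zero lowest Taylor term $h\ge0$ of degree less than $8$,
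written as a polynomial in $\xi$. Its degree is even, and it is not less than $6$ by the
maximum principle. So $h$ has degree $6$ and $U-h$ is subharmonic. After averaging over the
rotations $\xi\mapsto i^l\xi$, we may assume that
\[
 h=c_0|\xi|^6+|\xi|^2\re(c_1\xi^4),\qquad c_0>0,\quad |c_1|\le c_0 .
\]
Where $\xi^4=-1$, we then have $(U-h)_{\xi\bar\xi}=-9c_0+5\re c_1<0$, a contradiction. The
claim follows by homogeneity.

Now take $|z_1|=|z_2|^4$, so that $|\xi|^7=|z_2|^{35}$. Then $H_0$, $|z_1|^{10}\|z\|^2$ and
$|z_2|^{36}$ are all $o(|\xi|^7)$. Average \eqref{E:ex} over the points
$(e^{i\theta}z_1,e^{-i\theta}z_2)$ and discard the positive mean of $v$. We obtain
\[
 \re A(\xi)-U(\xi+\xi^2)\re B(\xi)+U(\xi)\le o(|\xi|^7),
\]
where $A=\sum_{l\ge1}a_l\xi^l$ and $B=\sum_{l\ge0}b_l\xi^l$ are holomorphic. It follows that
$a_1=\dots=a_5=0$ and that $\re(a_6\xi^6)+(1-\re b_0)U\le0$. As $U$ changes sign and is
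invariant under $\xi\mapsto i\xi$, we get $\re b_0=1$ and $a_6=0$. The term of degree $7$ is
then
\[
 \re\bigl(a_7\xi^7-b_1\xi U-2\xi^2U_\xi\bigr).
\]
It is odd and non-positive, so it vanishes. Its coefficient of $\xi^4\bar\xi^3$ gives
$b_1=-6$, while its coefficient of $\xi^6\bar\xi$ gives $b_1=-10$. This is a contradiction.
\end{proof}

\end{document}
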